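\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extremals of the Stein-Weiss Inequality]
{Averaging over Annuli and the Existence of Extremals for the Stein-Weiss Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De N\'apoli, Drelichman and Salort on the existence of extremals for the Stein-Weiss inequality. Applying the inequality on a wide annulus and averaging over the radius yields an improved inequality that keeps the best constant. This single estimate shows that maximizing sequences are tight modulo dilations, and their weak limits are then maximizers. The argument works for all $1<p<r<\infty$ and uses no rearrangements, Besov spaces, concentration-compactness lemmas or Brezis-Lieb lemma.
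\end{abstract}

\maketitle

\section{Introduction}

For $0<s<n$, consider the Riesz potential
$$
(-\Delta)^{-s/2}f(x)=c(n,s)\int_{\R^n}\frac{f(y)}{|x-y|^{n-s}}\,dy .
$$
Its mapping properties with respect to power weights were found by E.~M.~Stein and G.~Weiss.

\begin{theorem}[{\cite[Theorem $B^*$]{SW}}]\label{SW}
Suppose that $n\ge1$, $0<s<n$, $1<p\le r<\infty$, $\alpha<\frac n{p'}$, $-\frac nr<\gamma\le\alpha$ and
\begin{equation}\label{scaling}
\frac1r=\frac1p+\frac{\alpha-\gamma-s}{n}.
\end{equation}
Then the constant
\begin{equation}\label{best}
S=\sup\big\{\||x|^\gamma(-\Delta)^{-s/2}f\|_{L^r}\;:\;\||x|^\alpha f\|_{L^p}=1\big\}
\end{equation}
is finite.
\end{theorem}

The main theorem of P.~De N\'apoli, I.~Drelichman and A.~Salort \cite[Theorem 5.1]{DDS} states that the supremum \eqref{best} is attained if, in addition,
\begin{equation}\label{DDS-range}
n\ge2,\qquad p=2<r,\qquad s<\tfrac n2,\qquad \alpha>0,\qquad \gamma<\alpha .
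\end{equation}
Our aim is to give a simpler proof of this result. Of the conditions \eqref{DDS-range} we need only $p<r$ and $\gamma<\alpha$; see Theorem \ref{main}.

The proof rests on an improved form of the Stein-Weiss inequality: if $\||x|^\alpha f\|_{L^p}=1$, then
\begin{equation}\label{intro-improved}
\||x|^\gamma(-\Delta)^{-s/2}f\|_{L^r}\le S\,\sup_{t>0}\||x|^\alpha f\|_{L^p(t/R<|x|<tR)}^{1-p/r}+o(1)
\end{equation}
as $R\to\infty$, uniformly in $f$. What matters is that the constant on the right is $S$ itself. With a larger constant, \eqref{intro-improved} would only say that a near-maximizer has \emph{some} of its mass in an annulus of bounded ratio, and a second argument would be needed for the remaining mass. With the constant $S$, it says that \emph{almost all} of the mass is there.

\medskip

The existence of extremals goes back to E.~Lieb \cite[Theorem 5.1]{Lieb}, who used rearrangements to treat the case $p<r$, $\gamma\le0\le\alpha$. The proof in \cite{DDS} allows $\gamma>0$. It combines an improved inequality in Besov spaces, compactness of the heat semigroup, a weighted Rellich theorem, the Brezis-Lieb lemma \cite{BL} and the Hilbert structure of $L^2$. Later L.~Chen, G.~Lu and C.~Tao \cite[Theorems 1.1 and 1.3]{CLT} removed the sign conditions for general $p<r$. They use the two concentration-compactness lemmas of P.-L.~Lions \cite{Lions1,Lions2}, the Brezis-Lieb lemma and a lemma on almost everywhere convergence. Thus the existence statement below is known in its whole range, and our contribution is the proof.

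\medskip

The arguments closest to ours concern translation invariant problems. G.~Kalachev and S.~Sadov \cite{KS,Sadov} find maximizers of convolution operators by approximating the kernel with bounded, compactly supported ones. They prove tightness by cutting a near-maximizer along a slab of small mass, and then apply a nonlinear improving operator. J.~Tautges \cite[Lemmas 2.1 and 2.2]{Tautges} sums local estimates over overlapping balls to obtain an analogue of \eqref{intro-improved} with a non-sharp constant. He reaches tightness by extracting bubbles repeatedly and grouping them into clusters. For the Sobolev inequality, C.~Dietze and P.~T.~Nam \cite[Lemma 2]{DN} integrate a local estimate over translations, again with a non-sharp constant, and exclude dichotomy separately. Averaging over the position of a cutoff is itself an old device; see \cite{Lieb2}.

Our proof of \eqref{intro-improved} is a computation of the same kind as those in \cite{Tautges,DN}. The difference is that we take the windows much wider than the range of the kernel, so that the loss caused by their overlap disappears and no further analysis of vanishing or dichotomy is required. We also borrow the normalization of maximizing sequences from \cite{CLT}, and from \cite[Lemma 4.2]{DDS} the idea of controlling the kernel near the diagonal by lowering $s$. No result of these papers is used.

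\medskip

In Section 2 we truncate the kernel and estimate the error. Section 3 contains the improved inequality, Section 4 the local compactness of the truncated operator, and Section 5 the existence theorem.

\section{Weighted Estimates for a Truncated Kernel}

From now on we assume the hypotheses of Theorem \ref{SW}, together with $p<r$ and $\gamma<\alpha$. The substitution $g=|x|^\alpha f$ shows that $S$ is the norm of the operator $T\colon L^p(\R^n)\to L^r(\R^n)$ given by
$$
Tg(x)=\int_{\R^n}K(x,y)g(y)\,dy,\qquad
K(x,y)=c(n,s)\frac{|x|^\gamma}{|x-y|^{n-s}\,|y|^{\alpha}} .
$$
Since $K>0$, we have $S>0$. For an integer $N\ge2$, let $K_N=K$ at the points where
\begin{equation}\label{region}
\frac{|x|}{|y|}\le N,\qquad \frac{|y|}{|x|}\le N,\qquad \frac{|y|}{|x-y|}\le N,
\end{equation}
and $K_N=0$ elsewhere. The operator $T_N$ with kernel $K_N$ satisfies $|T_Ng|\le T|g|$.

\begin{lemma}\label{truncation}
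The norms $\eps_N:=\|T-T_N\|_{L^p\to L^r}$ tend to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\min\{\frac n{p'}-\alpha,\ \gamma+\frac nr,\ \alpha-\gamma,\ s\}$. Where \eqref{region} fails, one of the three ratios exceeds $N$, so
$$
0\le K-K_N\le N^{-\delta}\left(K\frac{|x|^\delta}{|y|^\delta}+K\frac{|y|^\delta}{|x|^\delta}+K\frac{|y|^\delta}{|x-y|^\delta}\right).
$$
Up to constant factors, the three terms in parentheses are the kernel $K$ with $(\alpha,\gamma,s)$ replaced by
$$
(\alpha+\delta,\gamma+\delta,s),\qquad(\alpha-\delta,\gamma-\delta,s),\qquad(\alpha-\delta,\gamma,s-\delta).
$$
These triples have the same value of $\alpha-\gamma-s$, and by the choice of $\delta$ they satisfy the other hypotheses of Theorem \ref{SW}. Hence $\eps_N\le CN^{-\delta}$.
\end{proof}

\section{An Improved Inequality with the Best Constant}

For $t>0$ and $R>1$ let $A(t,R)=\{x\in\R^n: t/R<|x|<tR\}$. A point $x\ne0$ lies in $A(t,R)$ exactly when $|x|/R<t<|x|R$. Therefore, by Fubini's theorem, every measurable $F\ge0$ satisfies
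\begin{equation}\label{average}
\int_0^\infty\left(\int_{A(t,R)}F\,dx\right)\frac{dt}t=2\log R\int_{\R^n}F\,dx .
\end{equation}
The precise form of \eqref{intro-improved} is the following.

\begin{theorem}\label{improved}
Let $\|g\|_{L^p}=1$, $N\ge2$ and $M=\sup_{t>0}\|g\|_{L^p(A(t,N^{N+1}))}$. Then
$$
\|Tg\|_{L^r}\le S\,M^{1-p/r}+\frac SN+\eps_N .
$$
\end{theorem}

\begin{proof}
If $x\in A(t,N^N)$ and $K_N(x,y)\ne0$, then $y\in A(t,N^{N+1})$ by \eqref{region}. Hence $|T_Ng|\le T\big(|g|\chi_{A(t,N^{N+1})}\big)$ on $A(t,N^N)$, and the definition of $S$ gives
$$
\int_{A(t,N^N)}|T_Ng|^r\le S^r\|g\|_{L^p(A(t,N^{N+1}))}^r\le S^rM^{r-p}\int_{A(t,N^{N+1})}|g|^p .
$$
Integrate with respect to $dt/t$, apply \eqref{average} on both sides and divide by $2\log N$. The result is
$$
N\,\|T_Ng\|_{L^r}^r\le (N+1)\,S^rM^{r-p}.
$$
As $M\le1$, this implies $\|T_Ng\|_{L^r}\le SM^{1-p/r}+S/N$. Finally, $\|Tg\|_{L^r}\le\|T_Ng\|_{L^r}+\eps_N$.
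\end{proof}

\section{Local compactness of the truncated operator}

\begin{lemma}\label{compact}
Let $D=A(1,R)$ for some $R>1$, and fix $N$. If $g_k\rightharpoonup g$ weakly in $L^p$, then $T_N(\chi_Dg_k)\to T_N(\chi_Dg)$ strongly in $L^r$.
\end{lemma}

\begin{proof}
Where the kernel $K_N(x,y)\chi_D(y)$ is nonzero, \eqref{region} shows that $|x|$, $|y|$ and $|x-y|$ lie between $1/(NR)$ and $2NR$. So this kernel is bounded and has bounded support. For each $x$ it belongs to $L^{p'}(dy)$, whence $T_N(\chi_Dg_k)(x)\to T_N(\chi_Dg)(x)$. The functions $T_N(\chi_Dg_k)$ are uniformly bounded by H\"older's inequality and vanish outside a fixed ball, so dominated convergence applies.
\end{proof}

\section{Existence of maximizers}

We can now prove the main theorem. It contains \cite[Theorem 5.1]{DDS} as the special case \eqref{DDS-range}.

\begin{theorem}\label{main}
Let $n\ge1$, $0<s<n$, $1<p<r<\infty$, $\alpha<\frac n{p'}$ and $-\frac nr<\gamma<\alpha$, and suppose that \eqref{scaling} holds. Then the supremum \eqref{best} is attained by a nonnegative function.

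Moreover, for every maximizing sequence $\{f_k\}$ of \eqref{best} there are $\lambda_k>0$ such that a subsequence of $\lambda_k^{\alpha+n/p}f_k(\lambda_k\,\cdot)$ converges to a maximizer in $L^p(\R^n,|x|^{\alpha p})$.
\end{theorem}

\begin{remark}
As in \cite{DDS}, the endpoint $\gamma=\alpha$ is excluded; for that case see \cite{Lieb,CLT}. The second assertion is false when $\gamma=\alpha=0$, since the problem is then also invariant under translations.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g_k=|x|^\alpha f_k$, so that $\|g_k\|_{L^p}=1$ and $\|Tg_k\|_{L^r}\to S$. By \eqref{scaling}, the dilation $g\mapsto\lambda^{n/p}g(\lambda\,\cdot)$ turns $Tg$ into $\lambda^{n/r}(Tg)(\lambda\,\cdot)$, so it preserves both norms. After dilating each $g_k$ and passing to a subsequence, we may assume that
$$
\int_{|y|<1}|g_k|^p=\frac12\qquad\text{and}\qquad g_k\rightharpoonup g\ \text{ weakly in }L^p .
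$$
Set
$$
D_N=A(1,N^{2N+2}),\qquad m_N=\liminf_{k\to\infty}\int_{D_N}|g_k|^p\le1 .
$$

An annulus $A(t,N^{N+1})$ that meets the unit sphere is contained in $D_N$. One that does not lies on one side of the sphere, and so carries at most half of the mass of $|g_k|^p$. Thus Theorem \ref{improved}, applied to $g_k$, gives in the limit
$$
S\le S\max\{\tfrac12,m_N\}^{\frac1p-\frac1r}+\frac SN+\eps_N .
$$
Since $p<r$ and $\eps_N\to0$, this forces $m_N\to1$ as $N\to\infty$.

Next, write
$$
Tg_k=T_N(\chi_{D_N}g_k)+T_N(\chi_{\R^n\setminus D_N}g_k)+(T-T_N)g_k .
$$
Take $L^r$ norms and let $k\to\infty$. By Lemma \ref{compact}, the first term converges to $T_N(\chi_{D_N}g)$, whose modulus is at most $T|g|$. Hence
$$
S\le\|T|g|\|_{L^r}+S(1-m_N)^{1/p}+\eps_N .
$$
Letting $N\to\infty$, we obtain
$$
S\le\|T|g|\|_{L^r}\le S\|g\|_{L^p}\le S .
$$
So $\|g\|_{L^p}=1$, and $|x|^{-\alpha}|g|$ attains the supremum \eqref{best}.

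For the second assertion, recall that in $L^p$, $1<p<\infty$, weak convergence together with convergence of the norms implies strong convergence \cite[Theorem 2.11]{LL}. Thus $g_k\to g$ in $L^p$, and $\|Tg\|_{L^r}=S$ by continuity.
\end{proof}

\begin{remark}
Theorem \ref{SW} was used only to obtain $S<\infty$ and $\eps_N\to0$. Since $\gamma<\alpha$, both facts also follow directly from H\"older's inequality, by the Young-type argument of W.~Beckner \cite[Section 3]{Beckner}, as follows.

Let $\frac1q=\frac1{p'}+\frac1r$, $d\mu=|x|^{-n}dx$, and fix a unit vector $e$. Let $H$ be either $K$ or $K-K_N$. The function $h(x,y)=|x|^{n/r}H(x,y)|y|^{n/p'}$ is unchanged when the same dilation or orthogonal map is applied to $x$ and $y$. With $G=|y|^{n/p}|g|$ we have
$$
|x|^{n/r}\int H|g|\,dy=\int hG\,d\mu(y)=\int (h^qG^p)^{\frac1r}(h^q)^{\frac1{p'}}(G^p)^{\frac1p-\frac1r}\,d\mu(y).
$$
Apply H\"older's inequality, raise to the power $r$ and integrate in $d\mu(x)$. This bounds the $L^p\to L^r$ norm of the operator with kernel $H$ by
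$$
\left(\int h(e,y)^q\,d\mu(y)\right)^{1/p'}\left(\int h(x,e)^q\,d\mu(x)\right)^{1/r}.
$$
For $H=K$ both integrals are finite. Indeed, at $0$ and at infinity the functions $h(e,\cdot)$ and $h(\cdot,e)$ decay like powers, with rates $\frac n{p'}-\alpha>0$ or $\gamma+\frac nr>0$. The singularity at $e$ is $q$-integrable because $\frac nq=n-s+\alpha-\gamma>n-s$. For $H=K-K_N$ both integrals tend to $0$ by dominated convergence.
\end{remark}

\end{document}
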